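\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\sd}{\,\triangle\,}

\begin{document}

\title[Stochastic Domination on Arbitrary Graphs]
{Stochastic Domination for the Contact Process on Arbitrary Graphs: Extremality of the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $\lambda_0$ with the following property. If the infection rate is at least $\lambda_0$, then the upper invariant measure of the contact process on any infinite connected graph dominates every homogeneous product measure that is dominated on $Z$. No bound on the degrees is assumed. In particular, the half-line is a worst case, and the optimal density valid for all graphs is $1-2/\lambda+O(\lambda^{-2})$. We also show that some positive density is valid for all graphs exactly when $\lambda$ exceeds the critical value of $Z$. These results answer two questions of Liggett and Steif, and answer a third for $\lambda\ge\lambda_0$.
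\end{abstract}

\maketitle

\section{Introduction}

A random field that dominates a product measure inherits its percolation properties and one side of its large deviation estimates. It is therefore useful to know which product measures lie below the stationary state of an interacting system.

Throughout, $G$ is an infinite, connected, locally finite graph. In the contact process on $G$, infected vertices recover at rate 1 and infect each neighbor at rate $\lambda$. Let $\overline\nu_\lambda$ be its upper invariant measure, let $\nu_\rho$ be the product measure of density $\rho$, and put
$$\rho_G(\lambda)=\max\{\rho:\overline\nu_\lambda\text{ stochastically dominates }\nu_\rho\}.$$
We write $Z^+$ for the half-line and $\lambda_c$ for the critical value on $Z$.

Building on Holley and Liggett (1978), Liggett and Steif (2006) proved that $\rho_{Z^d}(\lambda)\ge1-2/\lambda$. They obtained the bound $1-4/\lambda$ for $Z^+$, and hence for graphs whose vertices can be partitioned into rays. For general graphs of bounded degree they asked whether $\overline\nu_\lambda$ percolates for large $\lambda$ when the site percolation threshold $p_c(G)$ is less than 1 (their Question 3), whether $\rho_G(\lambda)\to1$ (Question 4), and whether $\rho_G(\lambda)\ge\rho_{Z^+}(\lambda)$ (Question 5).

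Later work has treated space-time domination (van den Berg and Bethuelsen (2018)), spread-out processes (R\'ath and Valesin (2022)) and regular trees (Fernley and Jacob (2026)). We know of no earlier answer to the three questions. Our main result identifies the optimal bound for large $\lambda$.

\begin{thm}\label{main}
There is an absolute constant $\lambda_0$ such that for all $\lambda\ge\lambda_0$ and all $G$,
$$\rho_G(\lambda)\ \ge\ \rho_{Z^+}(\lambda)=\rho_Z(\lambda)\ \ge\ 1-\frac2\lambda .$$
Moreover, $\rho_Z(\lambda)=1-2/\lambda+O(\lambda^{-2})$.
\end{thm}

\begin{cor}
If $p_c(G)<1$, $\lambda\ge\lambda_0$ and $\lambda>2/(1-p_c(G))$, then $\overline\nu_\lambda$ percolates.
\end{cor}

The second theorem gives the exact range of $\lambda$ in which there is a bound that does not depend on the graph.

\begin{thm}\label{range}
$\inf_G\rho_G(\lambda)>0$ if and only if $\lambda>\lambda_c$.
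\end{thm}

\noindent{\bf Remarks.} (1) Questions 3 and 4 thus have positive answers, even for unbounded degrees, and so does Question 5 when $\lambda\ge\lambda_0$. For $\lambda_c<\lambda<\lambda_0$ we do not settle Question 5, and prove only Theorem \ref{range}. We have not computed $\lambda_0$.

(2) The symmetry of the infection rates is needed. Liggett and Steif (2006, Section 3) give an asymmetric process on a tree for which no positive density is dominated, whatever the value of $\lambda$.

(3) Here is the idea of Theorem \ref{main}. For large $\lambda$, extinction on a tree with recovery times $t_v$ has weight roughly $\prod_v dt_v\prod_{u\sim v}e^{-\lambda|t_u-t_v|}$. This integrates to $2/\lambda$ per vertex for {\sl every} tree. (For stars, compare Jo (2024).) The comparison with the line is decided at the next order, where a leaf lowers the extinction probability by more than a branch point raises it. No error per vertex can be allowed along paths, and the degrees may be much larger than $\lambda$, so both situations need exact inequalities.

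\medskip
Section \ref{s2} reduces both theorems to bounds on extinction probabilities, and Section \ref{s3} proves Theorem \ref{range}. Section \ref{s4} describes extinction in terms of cuts. Paths are studied in Section \ref{s5} and general trees in Section \ref{s6}. Theorem \ref{main} is proved in Section \ref{s7}, and Section \ref{s8} lists what remains open.

\section{From extinction probabilities to domination}\label{s2}

A measure on $\{0,1\}^V$ is {\sl downward FKG} if it is associated after conditioning on $\{\eta\equiv0\text{ on }A\}$, for each finite $A$. We need the following version, without symmetry assumptions, of Theorems 1.2 and 1.3 of Liggett and Steif (2006).

\begin{prop}\label{crit}
Let $V$ be finite, let $\mu$ be downward FKG, and let $s\in(0,1]^V$. Suppose that
$$0<\mu\{\eta\equiv0\text{ on }A\}\le\prod_{x\in A}s_x\qquad\text{for all }A\subset V.$$
Then $\mu$ dominates the product measure $\pi_s$ with $\pi_s\{\eta(x)=0\}=s_x$.
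\end{prop}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being clear. Call $A\ne\emptyset$ tight if equality holds for $A$. After decreasing $s$, we may assume that a tight set exists.

Suppose that some $A\neq V$ is tight. The induction hypothesis applies to the marginal on $A$, and also to the law on $V\setminus A$ given $\eta\equiv0$ on $A$. By the downward FKG property, the law on $V\setminus A$ given any other configuration on $A$ dominates the latter. Coupling first on $A$ and then on $V\setminus A$ gives the result.

Otherwise only $V$ is tight. Fix $x$, let $q=\mu\{\eta(x)=0\}<s_x$, and let $\mu^0,\mu^1$ be the conditional laws given $\eta(x)$. For $0\le t\le q/s_x$ put $\mu_t=t\mu^0+(1-t)\mu^1$, and obtain $s(t)$ from $s$ by replacing $s_x$ with $ts_x/q$. For $t\ge q$, $\mu_t$ is a mixture of $\mu$ and $\mu^0$. It is downward FKG, because a mixture of two stochastically ordered associated measures is associated (Liggett (1985), page 83).

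For the pair $(\mu_t,s(t))$ with $t>0$, the ratio of the two sides of the hypothesis does not depend on $t$ if $x\in A$. At $t=q/s_x$ this ratio is at least 1 for $A=V\setminus\{x\}$. Hence there is a first $t_1>q$ at which a proper subset is tight, and the previous case gives $\mu_{t_1}\ge\pi_{s(t_1)}$. Association and the induction hypothesis on $V\setminus\{x\}$ give $\mu_0\ge\pi_{s(0)}$. Both measures are affine in $t$, so the inequality holds at $t=q$.
\end{proof}

A {\sl tailed tree} is a finite tree with a ray attached. We orient it toward its end, so that each vertex has a parent and finitely many descendants. Let $\xi^A_t$ be the process started from $A$, and let $q_T(A)$ be its extinction probability on $T$.

\begin{cor}\label{red}
If $0<s\le 1$ and $q_T(A)\le s^{|A|}$ for all tailed trees $T$ and all finite $A$, then $\rho_G(\lambda)\ge1-s$ for all $G$.
\end{cor}

\begin{proof}
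Each finite subset of $G$ lies in a tailed subtree $T$, and deleting edges decreases the upper invariant measure. On $T$ this measure is downward FKG, by van den Berg, H\"aggstr\"om and Kahn (2006). By self-duality it gives mass $q_T(A)$ to $\{\eta\equiv0\text{ on }A\}$. Apply Proposition \ref{crit}.
\end{proof}

\section{The whole supercritical range}\label{s3}

Fix $\lambda>\lambda_c$. In this section $c,C$ denote positive constants depending only on $\lambda$. Extending work of Mountford, Mourrat, Valesin and Yao (2016), Schapira and Valesin (2017; Theorem 1.2, Lemma 2.3 and Proposition 2.7 of the arXiv version) give the following bounds. On a tree $B$ with $n\ge2$ vertices, for $U\ne\emptyset$,
\begin{equation}\label{sv}
\begin{gathered}
P(\xi^U_t\ne\emptyset)\ge c\quad\text{for } t\le e^{cn/\log^2n},\qquad
P(\xi^B_t=\emptyset)\le te^{-cn/\log^2n},\\
P(\emptyset\ne\xi^U_t\ne\xi^B_t)\le e^{-c\lfloor t/(n\log^3n)\rfloor}.
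\end{gathered}
\end{equation}
Duality and Harris' inequality give $P(\xi^x_t\ne\emptyset,\ y\in\xi^B_t)\ge c^2$ in the first range of $t$. Decreasing $c$ to cover small $n$, we obtain
\begin{equation}\label{two}
P(y\in\xi^x_t)\ge c\qquad\text{for }x,y\in B,\ n\ge1,\ n^2\le t\le n^5 .
\end{equation}

Let $K$ be large and let $T$ be a tailed tree. Choose a vertex $o$ having at least $K$ descendants, none of which has this property. Declare $o$ and its descendants to be a {\sl cell} with center $o$. Delete the descendants and repeat. The cells cover $T$. They form an infinite tree, in which a cell is adjacent to the one other cell containing its center. A cell $B$ has at most $|B|$ neighbors, and each component of $B\setminus\{o\}$ has at most $K$ vertices. Cells of the same parity in the tree of cells are disjoint. Put
$$L=K^5,\qquad\gamma=K^{-3},\qquad\delta_B=e^{-\sqrt K-\gamma|B|}.$$

\begin{lemma}\label{cell}
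If $K$ is large, each cell $B$ has an increasing family of nonempty subsets, called full, such that the process on $B$ satisfies:

(a) $P(\xi^U_L\text{ is not full})\le\delta_B$ if $U$ is full;

(b) $P(\xi^U_L\text{ is not full})\le e^{-\gamma|U|}$ for all $U\subset B$;

(c) $P(\xi^U_L\cap W=\emptyset)\le e^{-\gamma|W|}$ if $U$ is full and $W\subset B$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of $o$ in $B$. Suppose first that $m\le K$, so that $K<|B|\le K^2+1$. Put $\delta=\exp(-K^{2/3})$. In the manner of Schapira and Valesin, call $U$ full if $P(\xi^U_L=\emptyset)\le\delta$. By \eqref{sv}, $P(\xi^U_L\ne\emptyset=\xi^U_{2L})\le\delta^2$ for every $U$. Thus $\xi^U_L$ is nonempty but not full with probability at most $\delta$. This gives (a). Since $\gamma|B|\to0$ as $K\to\infty$, (b) and (c) now follow from \eqref{two}.

For $m>K$ we use a star estimate of a kind going back to Pemantle (1992). Start the process on the star around $o$ from a nonempty set $U$ of leaves. We claim that there is an event $E$ with $P(E^c)\le e^{-c|U|}$, given which $\xi^U_1$ dominates $\nu_c$ on the leaves.

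Let $N$ be the set of leaves with no recovery in $[0,1]$. Let $E$ be the event that infections from $U\cap N$ keep $o$ infected for a total time at least $c$ in $[0,1]$. Divide $[0,1]$ into $|U|$ equal intervals. Outside an event of probability $Ce^{-c|U|}$, we have $|U\cap N|\ge|U|/4$, and a fixed fraction of the intervals have an infection from $U\cap N$ in their first half and no recovery at $o$. Also $P(E)\ge c$. Together these give the bound on $P(E^c)$. As $E$ is increasing in $N$, the law of $N$ given $E$ dominates $\nu_{1/e}$. Each leaf of $N$ is then infected by $o$ independently with probability at least $c$, which proves the claim.

Call a set full if it contains at least $cm/2$ neighbors of $o$, with $c$ as in the claim. A full set stays full at all integer times up to $L$, except with probability $Le^{-cm}\le\delta_B/2$. This gives (a).

For (b), if $U\ne\{o\}$, choose at least $|U|/(2K^2)$ points of $U$ in distinct components of $B\setminus\{o\}$ having a common size $n$. By \eqref{two}, each independently has probability at least $c$ of infecting the corresponding neighbor of $o$ at time $n^2$. By the claim, the probability in (b) is at most
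$$e^{-c|U|/K^2}+\delta_B\le e^{-\gamma|U|}.$$
For (c), select points of $W$ in the same way, apply the claim between times $L-n^2-1$ and $L-n^2$, and then use \eqref{two}. If $U$ or $W$ is $\{o\}$, replace \eqref{two} by transmission across one edge in unit time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
For $\lambda\le\lambda_c$ the process on $Z$ dies out (Bezuidenhout and Grimmett (1990)), so $\rho_Z(\lambda)=0$.

Let $\lambda>\lambda_c$. Let $\zeta_n$ be the set of cells that are full for $\xi^A_{(2n+1)L}$, and let $\zeta_{-1}=\emptyset$. A {\sl loss} at time $n$ is a cell in $\zeta_n\setminus\zeta_{n+1}$. A {\sl failure} at time $n$ is an ordered adjacent pair $(B,B')$ with $B\in\zeta_n$ and $B'\notin\zeta_{n+1}$. Given the past, specified sets $F$ of losses and $E$ of failures occur with probability at most
\begin{equation}\label{lf}
e^{-\gamma^2|E|/32}\prod_{B\in F}(2\delta_B)^{1/4}.
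\end{equation}

Indeed, (a) applied to the two parity classes bounds the probability of the losses by $\prod(2\delta_B)^{1/2}$. For the failures, keep a quarter of the pairs, chosen so that their first cells have the same parity and so that they all point to parents or all point to children. These pairs form stars. Use the first cells during the first $L$ time units and the second cells during the next $L$. Different stars are then independent. By (b) and (c), applied at the shared vertices, a star of $j$ pairs fails with probability at most $(1-(1-e^{-\gamma})^2)^j\le e^{-\gamma^2j/4}$. The geometric mean of the two bounds is \eqref{lf}.

A {\sl switch} is a gain or loss of a cell between consecutive times. On extinction there are finitely many. For each adjacent pair $B,B'$, list their switches in time order, breaking ties arbitrarily. Join the first to the second, the third to the fourth, and so on. Two joined switches at distance $u$ in time enclose $(u-1)_+$ failures, and their combined effect on $1_{B\in\zeta}-1_{B'\in\zeta}$ is zero. So in each component of the resulting graph, the number of gains minus the number of losses is the same at every cell. It is zero, since there are infinitely many cells.

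Take the components containing the initial gains, and span them by a forest with one tree rooted at each initial gain. By \eqref{lf}, the probability given $\xi^A_L$ of a specified such forest is at most the product of $(2\delta_B)^{1/8}$ over its switches and $e^{-\gamma^2(u-1)_+/32}$ over its edges. The total weight of trees rooted at a given switch of $B$ is at most $\delta_B^{1/16}$. This follows by induction on the height, since a switch has one partner for each neighboring cell and
$$(2\delta_B)^{1/8}\big(1+C\gamma^{-2}e^{-\sqrt K/16}\big)^{|B|}\le\delta_B^{1/16}.$$
Hence $q_T(A)\le E\prod_{B\in\zeta_0}\delta_B^{1/16}$. Keep only the cells that meet $A$ and belong to a parity class covering at least half of $A$. By (b),
$$q_T(A)\le\prod_B\big(e^{-\gamma|A\cap B|}+\delta_B^{1/16}\big)\le\prod_Be^{-\gamma|A\cap B|/16}\le e^{-\gamma|A|/32}.$$
Now apply Corollary \ref{red}.
\end{proof}

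\section{Cuts}\label{s4}

From now on $\e=1/\lambda$ is small. We rescale time so that the graphical representation has arrows at rate 1 and death marks at rate $\e$, and we extend it to all real times. The constants $c,C$ are now absolute. The notation $o(1)$ refers to $\e\to0$, uniformly in the graph.

A {\sl step set} is a set of the form
$$S=(-\infty,t_0)\cup(b_1,t_1)\cup\dots\cup(b_k,t_k),\qquad t_0<b_1<t_1<\dots<t_k.$$
Its {\sl deaths} are the $t_j$ and its {\sl births} are the $b_j$. Its {\sl holes} $(t_{j-1},b_j)$ and {\sl islands} $(b_j,t_j)$ have lengths $h_j$ and $i_j$. Put
$$R_t=(-\infty,t),\qquad k(S)=k,\qquad D(S)=\sum_{j=1}^k\min(h_j,i_j,1).$$
The intervals centered at $b_j$ with radius $\min(h_j,i_j,1)$ are disjoint. In each of them, another step set $S'$ either has a birth or disagrees with $S$ on at least half. Therefore
\begin{equation}\label{D}
D(S)\le|S\sd S'|+k(S').
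\end{equation}
In particular $|S\sd R_s|\ge\max(D(S),|s-t_0-\sum i_j|)$. So for $0\le\alpha\le1/4$,
\begin{equation}\label{phi}
\frac12\int e^{-|S\sd R_s|}ds\le(1+D(S))e^{-D(S)}\le e^{\alpha^2-\alpha D(S)}.
\end{equation}

Step sets $S_u,S_v$ at adjacent vertices are {\sl compatible} if there is no arrow from $u$ to $v$ at a time in $S_u\setminus\overline{S_v}$, and likewise with $u,v$ exchanged. This has probability $e^{-|S_u\sd S_v|}$. A {\sl cut} assigns to each vertex a step set whose deaths are death marks of that vertex, in such a way that neighbors are compatible. No infection path can leave the closure of a cut. An arrow at a birth time of one of its endpoints never violates compatibility. In first moment bounds, each death therefore contributes $\e\,dt$, and each birth located at an arrow on a specified directed edge contributes $db$.

A {\sl branch} $B$ is a finite rooted tree with an extra edge from the root to an outside vertex. An {\sl $S$-cut} is a cut of $B$ that is compatible with $S$ at the outside vertex. Let $\Psi_B(S)$ be the probability that one exists.

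\begin{lemma}\label{rearr}
$\Psi_B(S)\le\Psi_B(R_0)$ for every step set $S$.
\end{lemma}

\begin{proof}
Almost surely, an $S$-cut exists exactly when no infection path enters $B$ at a time in $S$ and leaves at a time outside $S$. To build the cut, take the points reached from $S$ or from $B\times(-\infty,-L)$, with $L$ sufficiently large. We first show that
\begin{equation}\label{super}
\Psi_B(S)\Psi_B(S')\le\Psi_B(S\cup S')\Psi_B(S\cap S').
\end{equation}

Consider independent percolation on a finite directed graph with disjoint sets of sources and sinks. Let $F(U,W)>0$ be the probability that the set $U$ of sources does not reach the set $W$ of sinks. Given this event, the forward cluster of $U$ is associated (van den Berg, H\"aggstr\"om and Kahn (2006), Section 3). Avoiding a further sink is decreasing in this cluster. Given the cluster, the probability that a further source does not reach $W$ is increasing in it. These facts and their reversals show that $\log F$, as a function of $(U,W^c)$, is supermodular in each pair of coordinates. Hence it is supermodular. Use one source and one sink for each interval determined by the endpoints of $S$ and $S'$, discretize the graphical representation, and pass to the limit. This gives \eqref{super}.

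By continuity we may assume that the endpoints of $S$ lie in $\delta Z$. Choose $N$ with $N\delta>t_k-t_0$. Apply \eqref{super} repeatedly to $S+\delta,\dots,S+N\delta$ until these sets are nested. Up to endpoints, they are then the level sets of $g(t)=\sum_{j=1}^N1_S(t-j\delta)$. Since $g(t+\delta)-g(t)=1_S(t)-1_S(t-N\delta)\le0$, all the level sets are half-lines. Translation invariance gives $\Psi_B(S)^N\le\Psi_B(R_0)^N$.
\end{proof}

A {\sl ghost} is a vertex whose set is prescribed to be $R_s$, where $s$ is integrated against $ds/2$. When ghosts are present we speak of weights instead of probabilities. A ghost is compatible with $R_0$ with weight 1. For $u>0$ it is compatible with both $R_0$ and $R_u$ with weight
$$\phi(u)=(1+u/2)e^{-u}.$$
Consider a vertex with $d$ ghost neighbors and with death marks only at $0$ and $u$. Let $\kappa_d(u)$ be the weight of the event that there is a cut, but none that uses just one of the marks. Put $\kappa_d=\int_0^\infty\kappa_d(u)du$.

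\begin{lemma}\label{kappa}
For $d\ge2$,
$$\kappa_d=\sum_{j=1}^d\frac1{2j}-\frac2d+\int_0^\infty\phi^d.$$
Consequently, $\kappa_2+\int_0^\infty(\phi-\phi^2)=5/4$, and $0.3+\kappa_d<1.2(d-2)$ for $d\ge3$.
\end{lemma}

\begin{proof}
Put the birth at the first infection from a ghost after the first mark, and translate so that the step set is $R_{-h}\cup(0,i)$. Write $x=e^{-h}$ and $y=e^{-i}$. The infecting ghost has $s>0$, and its weight is $x(1-y/2)$. Each other ghost has weight $g=x+y-xy$. The part of this in which the ghost is also compatible with $R_i$ is $g_0=x(1+hy/2)$. Thus
$$\kappa_d=d\int_0^\infty\!\!\int_0^\infty x(1-y/2)(g^{d-1}-g_0^{d-1})\,dh\,di.$$
Restrict to $i<L$, and discard terms that vanish as $L\to\infty$. The first term is
$$\int_0^L(1-y/2)\frac{1-y^d}{1-y}\,di=L+\sum_{j=1}^d\frac1{2j}-\frac1d.$$
Since $(\partial_i-\partial_h)g_0=x(1-y/2)$, the second is $L+1/d-\int\phi^d$. This proves the formula. Finally, $\int\phi=3/2$ and $\int\phi^3=61/108$. So $\kappa_3=22/27<0.9$, while $\kappa_{d+1}-\kappa_d<1$ for $d\ge3$.
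\end{proof}

\section{Paths}\label{s5}

Let $P_m$ be the path $1,\dots,m$, viewed as a branch with outside vertex $0$. For $m\ge0$, let $Q_m$ be $P_m$ with a ghost attached as vertex $m+1$. Define
$$a_m=\Psi_{P_m}(R_0),\qquad\beta_m=2\e\Psi_{Q_{m-1}}(R_0).$$

\begin{prop}\label{path}
For small $\e$, the limit $\sigma=\lim a_m^{1/m}$ exists, and for all $m\ge1$,
$$a_m\le e^{-1.2\e}\sigma^m,\qquad\beta_m\le e^{0.3\e}\sigma^m.$$
Furthermore, $2\e e^{-0.3\e}\le\sigma\le1-\rho_Z(\lambda)\le2\e$.
\end{prop}

\begin{proof}
{\sl Step 1: contours.} Given an $R_0$-cut of $P_m$ or $Q_m$, draw the columns $[v-\frac12,v+\frac12]\times S_v$. Follow their boundary from the top of column 0 until it first crosses the last column. This curve crosses to the right at deaths and to the left at births, and the region below it is again a cut. Hence a cut with the fewest deaths consists of a single curve, and its last set is a half-line. Choose such a cut with the sum of its birth times maximal. Each birth is then at an incoming arrow.

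Let $y_m$ denote either $\Psi_{P_m}(R_0)$ or $\Psi_{Q_m}(R_0)$, with $y_0=1$. For $m\ge1$, call the branch {\sl regular} if vertex 1 has exactly one death mark $s$ in $[-\e^{-1/2},\e^{-1/2}]$, and the rest of the branch has an $R_s$-cut. On this event $s$ has constant density $(1-o(1))\e y_{m-1}$. So $y_m\ge(2-o(1))\e y_{m-1}$.

Fix a vertex $j\ge1$. Stop the chosen curve at the first vertex $v\ge j$ that it crosses only once. If the stopped curve has $l$ births, then it has $v+l$ deaths, and $l\ge v-j$. There are at most $2^{v+2l}$ orders for the crossings and two choices of arrow per birth. A vertical stretch of length $u$ costs $e^{-u}$. The rest of the branch contributes $y_{m-v}\le\e^{-v}y_m$, where $y_{-1}=1/(2\e)$ covers the case in which $v$ is the ghost. The total is at most $C^{v+l}\e^ly_m$. If the stopped curve leaves $[-r,r]$, half of the vertical cost gives an additional factor $e^{-r/2}$. Summing over $v$ and $l$ gives two bounds.

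(i) The weight that there is an $R_0$-cut, but none with a half-line at vertex 1, is at most $C\e y_m$.

(ii) The weight that there is an $R_0$-cut, but none whose sets at $1,\dots,j$ have all their endpoints in $[-r,r]$, is at most $C^je^{-r/2}y_m$.

By (i), $y_m\le2\e y_{m-1}+C\e y_m$. Hence $y_m=(2+o(1))\e y_{m-1}$, and we have:

(iii) On the regular event, vertex 1 with the set $R_s$ is a ghost with weight multiplied by $(1+o(1))y_m$. For bounded $u$, there is an $R_u$-cut whenever this ghost is compatible with $R_u$. All other ways of having an $R_u$-cut have total weight $o(y_m)$.

\smallskip
{\sl Step 2: two cuts.} Let $V(u)$ be the weight that $Q_m$ has both an $R_0$-cut and an $R_u$-cut. We claim that
\begin{equation}\label{V}
V(u)\le Ce^{-cu}y_m,\qquad\int_0^\infty V(u)du=(3/2+o(1))y_m.
\end{equation}
For large $u$, apply (ii) around both $0$ and $u$, with $r=u/3$ and $j=\min(\lfloor cu\rfloor,m+1)$. If $c$ is small, the exceptional weight is at most $Ce^{-u/12}y_m$. Otherwise both cuts can be chosen with their endpoints at $1,\dots,j$ in these disjoint time windows. This is impossible if $j=m+1$. If $j\le m$, the second cut gives an $R_u$-cut of $P_j$ within its window. That event is independent of the existence of the first cut within its window, and has probability at most $a_j\le(3\e)^j$. This proves the first claim. The second follows, since $V(u)=(\phi(u)+o(1))y_m$ for bounded $u$ by (iii).

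\smallskip
{\sl Step 3: gluing.} Consider $P_{m+n}$ with outside set $R_0$. Call a death mark $t$ at vertex $m$ {\sl left-good} if $S_m=R_t$ extends to a cut on the left. Define {\sl right-good} similarly. A left-good mark exists with probability $a_m$, by Step 1. By translation invariance, the expected number of left-good marks is $\beta_m$. Bonferroni's inequality and \eqref{V} give
\begin{equation}\label{ab}
\big(1-(3/2+o(1))\e\big)\beta_m\le a_m\le\beta_m.
\end{equation}

With probability $a_ma_n$, the first left-good mark exists and is right-good. To find further cuts, fix $L$ and count the pairs of marks $t,t+u$ with $0<u\le L$ such that:
\begin{itemize}
\item there is a cut using no other mark at $m$;
\item at least one of the two is left-good, and the first such is not right-good;
\item no other mark is left-good or lies within distance $L$ of either.
\end{itemize}
There is at most one such pair, and its existence is disjoint from the previous event.

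Suppose that both neighbors of $m$ are ghosts. The first condition has weight $2-\phi(u)^2+\kappa_2(u)$, and it forces one of the marks to be left-good and one to be right-good. The second condition removes weight $2-\phi(u)$. By (iii), the same holds for the actual paths, giving an event of weight at least
$$\big(\phi(u)-\phi(u)^2+\kappa_2(u)-o(1)\big)\Psi_{Q_{m-1}}(R_0)\,a_n$$
on which one mark is left-good and one is right-good. By \eqref{V}, the third condition changes the bracket by $O((1+L)\e)$. Integrate against $2\e^2du$, take $L$ large, and use Lemma \ref{kappa}. Uniformly in $m,n\ge1$, we obtain
$$a_{m+n}\ge\big(a_m+(5/4-o(1))\e\beta_m\big)a_n.$$
Thus $\sigma$ exists, and iteration gives $\sigma^m\ge a_m+(5/4-o(1))\e\beta_m$. With \eqref{ab}, this proves the bounds on $a_m$ and $\beta_m$. Since $\beta_1=2\e$, it also proves the lower bound on $\sigma$.

\smallskip
{\sl Step 4: comparison with $Z$.} Fix $m$. For large $L$, with probability at least $a_m/2$ the path $P_m$ has an $R_0$-cut that ends in a half-line and has all its endpoints in $(-L,L)$. Reversing time and arrows and taking complements preserves cuts. So we may also prescribe the sign of the last death and keep probability at least $a_m/4$.

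Start with a death in $(L,3L)$ at vertex 1, and concatenate $k$ independent blocks of length $m$. Choose the signs so that the last death of each block stays in $(L,3L)$. All endpoints are then positive. Require also compatibility with $R_0$ at the vertices $0$ and $km+2$. The result forces extinction, so
$$(1-\rho_Z(\lambda))^{km+1}\ge q_Z([1,km+1])\ge c(L,\e)(a_m/4)^k.$$
Let $k\to\infty$ and then $m\to\infty$ to get $\sigma\le1-\rho_Z(\lambda)$. The bound $1-\rho_Z(\lambda)\le2\e$ is that of Liggett and Steif.
\end{proof}

\section{Trees of arbitrary degree}\label{s6}

Let $T$ be a tailed tree and let $A$ be a finite set of vertices. Call the vertices outside $A$ {\sl pinned}. Give each of them an extra death mark at time 0. Erase the death marks at negative times from the pinned vertices and from their children. We regard a finite subtree of $T$ as a branch whose root is its top vertex and whose outside vertex is the parent of the root. It is {\sl clean} if it is contained in $A$.

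Call $S$ {\sl good} for $B$ if an $S$-cut exists and no $S$-cut assigns $R_0$ to a pinned vertex of $B$. Let $y$ be the root. An island $(b,t)$ of $S$ is {\sl forced} by $B$ if $b\notin\overline{S_y}$ in every $S$-cut. A hole $(t,b)$ is {\sl forced} if $b\in S_y$ in every $S$-cut.

For a set $M$ of holes and islands, let $\Psi_B(S,M)$ be the probability that $S$ is good and that all members of $M$ are forced. Let $\Psi^*_B(S,M)$ be the probability that, in addition, $S_y$ is not a half-line in any $S$-cut. We omit $M$ when it is empty. These definitions apply to $Q_m$ as well, the root of $Q_0$ being its ghost.

Fix $K_0$ such that
$$\omega(u):=K_0e^{-u/8}(1+u)^{-2}\ge2e^{-u/4}\qquad(u\ge0),$$
and write $\omega(M)=\prod_{J\in M}\omega(|J|)$. Since $\omega*\omega\le C\omega$ and $\int_v^\infty\omega\le C\omega(v)$, we have, for all $m\ge0$,
\begin{equation}\label{conv}
\int_{(0,\infty)^m}e^{-\frac14(v-\sum u_j)_+}\prod_{j=1}^m\omega(u_j)\,du\le\tfrac12C^m\omega(v).
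\end{equation}

\begin{lemma}\label{core}
Let $B_1,\dots,B_n$ be the branches below the root $y$ of $B$, and let $N=n+1$. Suppose that
\begin{equation}\label{prod}
\prod_{r=1}^n\Psi_{B_r}(S',M_r)\le Y\,9^{k(S')}e^{-\Lambda D(S')}\prod_{r=1}^n\omega(M_r)
\end{equation}
whenever $\sum|M_r|\le k(S')$. If $\zeta=\e N/\Lambda$ is smaller than an absolute constant, then for all $S$ and $M$,
$$\Psi^*_B(S,M)\le C\e\zeta Ye^{-D(S)/4}\omega(M).$$
If $y$ is pinned, the factor $\e$ is to be omitted.
\end{lemma}

\begin{proof}
{\sl Choice of a cut.} A {\sl sink} will mean an arrow from $y$ to the outside vertex at a time outside $S$. Among the possible values of $S_y$, choose one with the fewest births, say $k\ge1$, and fix its deaths $t_0,\dots,t_k$. The possible vectors of births form a compact subset of $\prod(t_{j-1},t_j)$. Indeed, compatibility depends only on their positions relative to finitely many arrows, it is preserved under limits, and a degenerate hole or island would contradict minimality.

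Define $\chi_j=1$ on the islands in $M$ and $\chi_j=-1$ on the holes in $M$. Elsewhere put $\chi_j=-1$ if $(t_{j-1},t_j)$ contains a sink, and $\chi_j=1$ if not. Choose the births to minimize $\sum_j\int_{t_{j-1}}^{b_j}\chi_j$, and call the resulting set $S'$.

The function $\chi_j$ can jump upward only at the birth belonging to a member of $M$. Because that member is forced, $b_j$ is not such a point. Hence $b_j$ is prevented from moving by an arrow at time $b_j$. There are three types.
\begin{enumerate}
\item[(I)] $\chi_j(b_j)=1$, so $b_j$ cannot move earlier. Either $b_j\in S$ or hole $j$ has no sink, and the arrow is not a sink. It goes from $y$ into some $B_r$, which forces island $j$ of $S'$.
\item[(II)] $\chi_j(b_j)=-1$ and the arrow comes from some $B_r$. Then $B_r$ forces hole $j$ of $S'$.
\item[(III)] $\chi_j(b_j)=-1$ and the arrow comes from the outside vertex. Then $b_j\in S$.
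\end{enumerate}
In types II and III, either hole $j$ contains a sink or $b_j\notin S$. Call the intervals singled out in I and II {\sl marked}.

For $J\in M$, let $\mathcal C(J)$ consist of the marked intervals whose birth lies in $J$. If $J$ is an island, every island of $S'$ meeting $J$ begins in $J$ and is of type I. If $J$ is a hole, every hole of $S'$ meeting $J$ ends in $J$ and is of type II. Therefore
\begin{equation}\label{cover}
|J\cap(S\sd S')|\ge\Big(|J|-\sum_{I\in\mathcal C(J)}|I|\Big)_+.
\end{equation}

\smallskip
{\sl The first moment.} For each $j$, record its type, the edge carrying its arrow, whether $b_j\in S$, and whether hole $j$ contains a sink. Record also the families $\mathcal C(J)$. These are ordered in time, so there are at most $2^{|M|}(CN)^k$ records.

The set $S'$ is good for every $B_r$. By independence and \eqref{prod}, a given record has probability at most
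\begin{equation}\label{int}
Y9^k\e^{k+1}\int e^{-\Lambda D(S')}e^{-|S\sd S'|}\prod_{I\text{ marked}}\omega(|I|)\prod_H\pi(H)\ dt_0\prod_jdh_j\,di_j.
\end{equation}
The integral is over sets $S'$ consistent with the record and with \eqref{cover}. Here $\pi(H)=1-e^{-|H\setminus S|}$ for a hole with a sink, and $\pi(H)=e^{-|H\setminus S|}$ for a hole without one. We count $(t_k,\infty)$ as a hole with a sink.

By \eqref{D}, a quarter of the exponent $|S\sd S'|$ gives $e^{k/4-D(S)/4}$. We apply \eqref{cover} to another quarter. The remaining half, together with the factors $\pi(H)$, is bounded by the product of
\begin{align*}
&e^{-|I\setminus S|/2}&&\text{over the islands $I$ and $I=R_{t_0}$},\\
&e^{-|H|/2}e^{-|H\setminus S|/2}&&\text{over the holes without a sink},\\
&p(\inf H)e^{-|H\cap S|/4}&&\text{over the holes with a sink},
\end{align*}
where $p(t)=\int_t^\infty1_{S^c}(u)e^{-(u-t)/4}du\le4$.

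Next, expand the product of the bounds
$$e^{-\Lambda\min(h_j,i_j,1)}\le e^{-\Lambda h_j}1_{h_j\le1}+e^{-\Lambda i_j}1_{i_j\le1}+e^{-\Lambda}.$$
When one of the first two terms is chosen, call the corresponding interval {\sl short}. At a cost $C^k$, drop the short intervals from the families $\mathcal C(J)$ and drop their factors $\omega$.

\smallskip
{\sl Integration.} Freeze the lengths of the short intervals, the marked intervals, and the holes without a sink. Integrate the other variables, from the latest to the earliest.

An unfrozen bounded hole, starting at $t$, ends in $S$. Its length contributes at most
$$\int_t^\infty1_S(b)e^{-|(t,b)\cap S|/4}db\le4.$$

Now take an unfrozen island starting at $b$. The variable $t_0$ is treated as the case $b=-\infty$. Let $H$ be the first later hole that contains a sink or ends outside $S$. The holes in between have no sink and end in $S$. They are therefore of type I, and the islands after them are marked. So all the lengths in between are frozen. If $H$ contains a sink, use $t=\inf H$ as the variable. The contribution is at most
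$$\int_b^\infty e^{-|(b,t)\setminus S|/2}p(t)dt\le8\int_b^\infty1_{S^c}(u)e^{-|(b,u)\setminus S|/8}du\le64.$$
If $H$ contains no sink, its length is frozen too. Using $u=\sup H$ as the variable gives at most $\int_b^\infty1_{S^c}(u)e^{-|(b,u)\setminus S|/2}du\le2$. No factor has been used twice. The factors used for each variable depend only on that variable, on earlier ones, and on frozen ones.

Finally, integrate the frozen lengths. Each $j$ gives $1/\Lambda$, either from its short interval or from $e^{-\Lambda}$. By \eqref{conv}, the families give $C^k2^{-|M|}\omega(M)$. Every other frozen length has the integrable weight $\omega(u)$ or $e^{-u/2}$. Summing over records and over $k$ yields
$$\Psi^*_B(S,M)\le\e Ye^{-D(S)/4}\omega(M)\sum_{k\ge1}(C\zeta)^k.$$
If $y$ is pinned, we must also allow $t_0=0$. In that case the integration $\e\,dt_0$ is absent, and the factors used for it are at most 4.
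\end{proof}

If $B$ contains $l$ pinned vertices, put
$$w_B=e^{-1.2\e}\sigma^{|B|}\e^{-0.8l}\,2^{(l-1)_+}.$$
Also put $\theta_B=\e\sup_s\prod_r\Psi_{B_r}(R_s)$. This bounds the intensity of the Poisson death marks $s$ at the root for which $R_s$ is good for every $B_r$.

\begin{prop}\label{tree}
For small $\e$, every branch satisfies the following, with $w=w_B$.

(a) $\Psi_B(R_t)\le w$ for all $t$, except possibly when $B$ is not clean and its root is an unpinned child of a pinned vertex.

(b) $\Psi_B(S)\le w\exp(\e^{0.9}+\alpha^2-\alpha D(S))$ for $0\le\alpha\le1/4$.

(c) $\theta_B\le e^{2\e}w/2$ and $\Psi^*_B(S,M)\le\e^{0.1}we^{-D(S)/4}\omega(M)$.

\noindent If the root is pinned, these hold with $w=w_B/2$.
\end{prop}

\begin{proof}
If some $S$-cut has $R_s$ at the root, then every forced interval lies in $S\sd R_s$. Split $|S\sd R_s|$ into two quarters and a half, as above, and integrate over $s$. This shows that (c) implies
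\begin{equation}\label{three}
\Psi_B(S,M)\le3we^{-D(S)/4}\omega(M).
\end{equation}

We also note that $Q_m$ satisfies (a), (c) and \eqref{three} with $w=e^{0.3\e}\sigma^{m+1}/(2\e)$. Part (a) and the bound on $\theta$ come from Proposition \ref{path}; for $Q_0$ we have $\theta=1/2$ and $\Psi^*=0$. The bound on $\Psi^*$ follows by induction on $m$ from \eqref{three} and Lemma \ref{core} with $n=1$ and $\Lambda=1/4$. The proof of that lemma is unaffected by integration over the ghost.

We now use induction on $|B|$, simultaneously for all $T$ and $A$.

\smallskip
{\sl Step 1: the product bound.} Consider a vertex of $B$ with branches $B_1,\dots,B_n$ below it, of which $n'$ are not clean. Put $N=n+1$ and $X=2^{(n'-1)_+}\prod w_{B_r}$. We claim that \eqref{prod} holds with
\begin{equation}\label{zeta}
Y=Ce^{\e n/10}X,\qquad\zeta\le\min(\e^{0.4},4\e N^{6/7}).
\end{equation}
For the at most $k(S')$ branches with $M_r\ne\emptyset$, use \eqref{three}.

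If $N\le\e^{-0.7}$, use (b) with $\alpha=N^{-1/2}/4$ for the other branches. Since $D(S')\le k(S')$, this gives the claim with $\Lambda=\sqrt N/4$.

Suppose that $N>\e^{-0.7}$. If $B_r$ is clean, restore any erased death marks. Lemma \ref{rearr} and (a) then give $\Psi_{B_r}(S')\le w_{B_r}$. Take the geometric mean of this bound and of (b) with $\alpha=\e^{0.45}$, giving the latter the exponent $\e^{0.15}$. The result is
$$\Psi_{B_r}(S')\le w_{B_r}\exp\big(2\e^{1.05}-\e^{0.6}D(S')\big).$$
If $B_r$ is not clean, the same holds with an extra factor 2, by (b). This gives the claim with $\Lambda=\e^{0.6}N$.

\smallskip
{\sl Step 2: parts (b) and (c).} Apply Step 1 at the root. If the root is unpinned, then (a) applies to each $B_r$, and
$$\theta_B\le\e X,\qquad\sigma X=e^{-1.2(n-1)\e}w_B.$$
Since $2\e\le e^{0.3\e}\sigma$, part (c) follows from Lemma \ref{core} and \eqref{zeta}. Using also \eqref{phi}, we get
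$$\Psi_B(S)\le2\e X(1+C\zeta e^{\e n/10})e^{\alpha^2-\alpha D(S)}\le w_Be^{\e\Gamma_n}e^{\alpha^2-\alpha D(S)},$$
where
$$\Gamma_n=0.3-1.2(n-1)+n/10+C(n+1)^{6/7}.$$
This sequence is bounded above, which proves (b).

If the root is pinned, then $\theta_B\le2\e X$ and $X\le C\e^{-0.2}e^{-\e n}w_B$. Hence $\theta_B\le C\e^{0.8}w_B$, and Lemma \ref{core} gives
$$\Psi^*_B(S,M)\le C\e^{0.2}w_Be^{-D(S)/4}\omega(M).$$
With \eqref{phi}, these give all of (a), (b) and (c) with $w_B/2$.

\smallskip
{\sl Step 3: part (a) for an unpinned root.} We may assume that no marks of the root have been erased, since restoring them increases $\Psi_B$ when $B$ is clean. Descend from the root as long as the current vertex has exactly one child in $B$ and that child is unpinned. Suppose that we stop at the $m$th vertex $v$, which has $n$ children. If $n=0$, then $B=P_m$ and Proposition \ref{path} applies.

Otherwise, apply Step 1 at $v$, where now $\sigma^mX=e^{-1.2(n-1)\e}w_B$. Regard the path above $v$, ending with the set $R_t$, as one more branch at $v$. Choose a possible value $S'$ of $S_v$ with the fewest births. Keeping its deaths, minimize $\sum\min(h_j,i_j)$. If $h_j\le i_j$, then $b_j$ cannot move earlier; otherwise it cannot move later. So each birth is at an arrow joining $v$ to one of the $N$ branches, and that branch forces the longer of the two adjacent intervals.

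Our bounds for the lower branches are invariant under translation of $S'$. Integrating over these translations turns the upper branch into $Q_{m-1}$, with a factor 2. Also,
$$\iint e^{-\Lambda\min(h,i,1)}\omega(\max(h,i))\,dh\,di\le C/\Lambda.$$
Using \eqref{three} for $Q_{m-1}$, and summing over the number $k$ of births, we obtain
\begin{equation}\label{chain}
\Psi_B(R_t)\le e^{0.3\e}\sigma^mX\Big(1+e^{\e n/10}\sum_{k\ge1}(C\zeta)^k\Big)\le w_Be^{\e\Gamma_n},
\end{equation}
after increasing the constant in $\Gamma_n$ if necessary. This proves (a) for $n\ge n_0$, where $n_0$ is absolute. If $n=1$, the child is pinned. The term 1 in \eqref{chain} can then be replaced by $1/2$, which suffices.

Finally, let $2\le n<n_0$, so that $\zeta=O(\e)$. The terms with $k\ge2$ contribute $O(\e^2)$ to the bracket in \eqref{chain}. For $k=1$, the configurations in which one of the $N$ branches has no $S'$-cut with a half-line at its root contribute $O(\e^{1.1})$, by (c). In the remaining configurations, each branch has an $S'$-cut with some $R_{s_r}$ at its root. By (c), the intensity of $s_r$ is at most $e^{2\e}w$ times that of a ghost, where $w$ is the constant for that branch. By minimality, neither death of $S'$ alone is compatible with all the $R_{s_r}$. These configurations therefore contribute at most $e^{2\e N}\e\kappa_{n+1}$. Altogether,
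$$\Psi_B(R_t)\le w_B\exp\Big(\e\big[0.3+\kappa_{n+1}-1.2(n-1)+o(1)\big]\Big)\le w_B$$
by Lemma \ref{kappa}.
\end{proof}

\section{The half-line is extremal}\label{s7}

\begin{prop}\label{final}
For small $\e$, we have $q_T(A)\le\sigma^{|A|}$ for all tailed trees $T$ and all finite $A$.
\end{prop}

\begin{proof}
Let $A\ne\emptyset$. By monotonicity, we may assume that every vertex of $T$ is in $A$ or has a descendant in $A$. Use the death marks of Section \ref{s6}. Call a finite set $U\supset A$ {\sl feasible} if each of its components has an $R_0$-cut.

On extinction, the set of vertices that are ever infected is feasible: let $S_v$ be the interior of $R_0\cup\{t\ge0:v\in\xi^A_t\}$. Take a minimal feasible set $U$. Every component $B$ of $U$ meets $A$. Moreover, $R_0$ is good for $B$, since a pinned vertex that is assigned $R_0$ could be removed from $U$. For a fixed $U$, these events are independent for different components.

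The parent of the root of $B$ is pinned, so the root has no death marks at negative times. By Proposition \ref{tree}(c),
$$\Psi_B(R_0)\le\theta_B\int_0^\infty e^{-s}ds+\e^{0.1}w_B\le\tfrac34w_B\le\tfrac34\sigma^{|B\cap A|}z^{|B\setminus A|},$$
where $z=2\sigma\e^{-0.8}\le1/20$. It remains to prove that
\begin{equation}\label{sum}
\sum_U(3/4)^{\#\{\text{components of }U\}}z^{|U\setminus A|}\le1,
\end{equation}
where the sum is over finite $U\supset A$ all of whose components meet $A$.

Let $T_v$ consist of $v$ and its descendants. Consider the sets $U$ with $A\cap T_v\subset U\subset T_v$ in which every component not containing $v$ meets $A$. Give $U$ the weight $z^{|U\setminus A|}$, times $3/4$ for each such component. Let $g_v$ be the total weight. Let $u_v$ be the part in which $v$ belongs to a component meeting $A$. Let $f_v$ be the part with $v\notin U$, plus $\frac34u_v$. We show by induction that
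$$g_v\le1,\qquad f_v+u_v/20\le4/5.$$

Index the children of $v$ by $r$. If $v\in A$, then $u_v=g_v=\prod g_r$ and $f_v=\frac34g_v$, so both bounds hold. If $v\notin A$, there is at least one child, and
$$g_v=\prod f_r+z\prod g_r\le1,\qquad f_v+u_v/20=\prod f_r+\tfrac45u_v.$$
With one child, $u_v=zu_1$, so the last expression is at most $f_1+u_1/20$. With two or more children it is at most $16/25+z$. This completes the induction. The sum in \eqref{sum} is the limit of $f_v$ as $v$ moves along the ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{final} and Corollary \ref{red} give $\rho_G(\lambda)\ge1-\sigma$ for every $G$, including $Z^+$. Proposition \ref{path} gives $\rho_Z(\lambda)\le1-\sigma$. Deleting one edge of $Z$ shows that $\rho_{Z^+}(\lambda)\le\rho_Z(\lambda)$. Hence
$$\rho_{Z^+}(\lambda)=\rho_Z(\lambda)=1-\sigma.$$
The remaining statements follow from $2\e e^{-0.3\e}\le\sigma\le2\e$.
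\end{proof}

\section{Some open questions}\label{s8}

\noindent 1. Is $\rho_G(\lambda)\ge\rho_{Z^+}(\lambda)$ also for $\lambda_c<\lambda<\lambda_0$? This is what remains of Question 5 of Liggett and Steif.

\noindent 2. Does $\inf_G\rho_G(\lambda)/\rho_Z(\lambda)$ at least stay bounded away from 0 as $\lambda\downarrow\lambda_c$?

\noindent 3. Is $\rho_G(\lambda)\ge1-2/\lambda$ for every $G$ and every $\lambda\ge2$?

\end{document}
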